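# Word-length spectral triples: rapid decay, amenability and the choice of generators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christ and Rieffel asked whether word lengths on groups with rapid decay always give compact quantum metric spaces. We exhibit a finitely presented group with rapid decay on which no word length does. We also show that the property depends on the generating set, that finiteness of the diameter does too, and that the property can fail for every word length on an amenable group. Finally, an external product of spectral metric spaces need not be a spectral metric space, which answers a question of Kaad.

## 1. Introduction

Let $\ell$ be the word length of a finite symmetric generating set of a group $G$. Multiplication by $\ell$ on $\ell^2(G)$ is Connes' Dirac operator for $C_r^*(G)$ [C]. It defines a seminorm on $\mathbb CG$ and a distance between states:
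$$L(a)=\|[\ell,a]\|,\qquad d(\varphi,\psi)=\sup\{|\varphi(a)-\psi(a)|:L(a)\le1\}.$$
We call $\ell$ **metric** if $d$ induces the weak\* topology, that is, if $L$ defines a compact quantum metric space in Rieffel's sense. We use the same word for general spectral triples.

### Previous results

Every word length is metric on $\mathbb Z^d$ (Rieffel [R]), on hyperbolic groups (Ozawa–Rieffel [OR], extended to other lengths by Austad [A]), and on groups of polynomial growth (Christ–Rieffel [CR]). Austad and Kyed [AK] showed that the property passes to direct products with finite, abelian or infinite dihedral groups, for the sum length.

Hyperbolic groups and groups of polynomial growth have the rapid decay property (RD). Christ and Rieffel [CR, §1] asked whether their theorem extends to all RD groups. The analogue for higher iterated commutators is true [AC].

The only counterexamples known for word lengths are Klisse's groups $(\mathbb Z/2)\wr F_d$, $d\ge2$ [Kl]. They are not amenable, not finitely presented, and do not have RD. Klisse lists three questions as open:

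1. Is there a counterexample with RD?
2. Is the metric property independent of the generating set?
3. Is there an amenable counterexample?

As he notes, Rieffel [R] posed the analogue of the second question for finiteness of the diameter.

### New results

We answer all of these questions. Let $F=F(s,t)$ be the free group. It acts on $\mathbb Z^3$ with $s$ acting trivially and $t$ acting by
$$Ue_1=e_1+e_2,\qquad Ue_2=e_2+e_3,\qquad Ue_3=e_3.$$

**Theorem A.** *The group $G_0=(\mathbb Z^3\rtimes F)*\mathbb Z$ is finitely presented, torsion-free and has RD. No word length on $G_0$ is metric.*

**Theorem B.** *There is a finitely presented RD group with two finite generating sets, one whose word length is metric and one whose word length is not.*

**Theorem C.** *No word length on the amenable group $(\mathbb Z/2)\wr\mathbb Z$ is metric. The diameter of its state space is finite for one generating set and infinite for another.*

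Kaad [Ka] asked whether the external product of two metric spectral triples is metric. This product includes, for trivial actions, the crossed-product triple of [HSWZ, RuD]. Positive results are known for matrix spectral metric spaces [Ka], and for crossed products by $\mathbb Z^d$ [HSWZ] and by groups of polynomial growth [AKK].

**Theorem D.** *There is a metric spectral triple on an AF algebra whose external product with the standard, metric, triple of $F$ is not metric.*

### Method

In their treatment of crossed-product triples, Rubin and Dąbrowski [RuD], following [HSWZ], use absorption unitaries of the form $\xi\otimes\delta_g\mapsto u_g\xi\otimes\delta_g$, among them the unitary of the dual coaction, to move a twist between the algebra and the Dirac operator. We use unitaries of this form to estimate commutators (Lemmas 2.2 and 2.3).

The real structure $J\delta_g=\delta_{g^{-1}}$ that they study exchanges left and right translations. Word lengths violate the first-order condition, so translating $\ell$ gives different Dirac operators with the same seminorm (Lemma 2.1).

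## 2. Preliminaries

We identify $a\in\mathbb CG$ with its left convolution operator and write $\|a\|_2=\|a\delta_1\|$. For a real function $\Phi$ on $G$, the commutator $[\Phi,a]$ is the matrix $(\Phi(x)-\Phi(y))a(xy^{-1})$.

We use two elementary norm estimates. If $|T(x,y)|\le T'(x,y)$ entrywise, then $\|T\|\le\|T'\|$. By Schur's test, a matrix whose entries are bounded by $\gamma$, with at most $r$ nonzero entries per row and $r'$ per column, has norm at most $\gamma\sqrt{rr'}$.

Put $\mathcal B=\{a\in\mathbb CG:a(1)=0,\ L(a)\le1\}$. The length $\ell$ is metric exactly when $\mathcal B$ is totally bounded in operator norm [OR, Prop. 1.3]. The diameter is finite exactly when $\mathcal B$ is bounded. Applying $[\ell,a]$ to $\delta_1$ gives
$$\sum_g\ell(g)^2|a(g)|^2\le L(a)^2.\tag{2.1}$$
Hence $\mathcal B$ is totally bounded for $\|\cdot\|_2$. We shall use the following two criteria.

**(N)** If $a_m(1)=0$, $\sup_m L(a_m)<\infty$, $\|a_m\|\to1$ and $\|a_m\|_2\to0$, then $\ell$ is not metric. Indeed, $(a_m)$ has no norm-convergent subsequence.

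**(P)** If for every $\varepsilon>0$ there is $C_\varepsilon$ with $\|a\|\le\varepsilon L(a)+C_\varepsilon\|a\|_2$ for all $a$, then $\ell$ is metric. To see this, apply the inequality to differences of elements of $\mathcal B$.

**Lemma 2.1** (cf. [R]). *If $\Phi'$ is a pointwise limit of functions $x\mapsto\Phi(xh_n)-c_n$, with $h_n\in G$ and $c_n\in\mathbb R$, then $\|[\Phi',a]\|\le\|[\Phi,a]\|$.*

*Proof.* Right translations are unitaries commuting with $a$. The operator norm is lower semicontinuous under entrywise convergence. ∎

**Lemma 2.2.** *Let $(g_i)_{i\in I}$ be a finite family in $G$, let $b\in\mathbb CG$ satisfy $\|b\|\le1$, and put $B=|I|^{-1}(g_ibg_j^{-1})_{i,j}$, acting on $\ell^2(I)\otimes\ell^2(G)$. Then $\|B\|=\|b\|$, and for every real function $\Psi$ on $G$,*
$$\|[1\otimes\ell,B]\|\le\|[\Psi,b]\|+2\sup_{x\in G}\Big(\frac1{|I|}\sum_i|\ell(g_ix)-\Psi(x)|^2\Big)^{1/2}.$$

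*Proof.* Let $\Theta(\delta_i\otimes\delta_x)=\delta_i\otimes\delta_{g_ix}$, and let $\Pi$ project $\ell^2(I)$ onto the constants. Then
$$\Theta^*B\Theta=\Pi\otimes b,\qquad \Theta^*(1\otimes\ell)\Theta=1\otimes\Psi+E,$$
where $E$ multiplies by $\ell(g_ix)-\Psi(x)$. The supremum in the statement equals $\|E(\Pi\otimes1)\|$. ∎

For $b=1$ this is the variance estimate of [AK]. The next lemma adapts their slice-map argument.

**Lemma 2.3.** *Let $\rho:G\to Q$ be a surjective homomorphism. Suppose that either $Q$ is finitely generated nilpotent and $\omega$ is a word length on $Q$, or $Q=\mathbb Z$ and $\omega(p)=p$. For every $\varepsilon>0$ there is a finitely supported positive definite function $\varphi$ on $Q$, with $\varphi(1)=1$, such that*
$$\|a-(\varphi\circ\rho)\cdot a\|\le\varepsilon\|[\omega\circ\rho,a]\|\qquad(a\in\mathbb CG).$$
*Here the dot denotes the pointwise product.*

*Proof.* The triple defined by $\omega$ is metric, by [CR] in the first case and classically in the second. By amenability, the trivial character $\chi$ of $Q$ is a weak\* limit of finitely supported states. Choose such a state $\varphi$ with $d(\chi,\varphi)\le\varepsilon$.

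For unit vectors $\xi,\eta\in\ell^2(G)$, put $b=\sum_ga(g)\langle g\xi,\eta\rangle\rho(g)\in\mathbb CQ$. Then
$$|\langle(a-(\varphi\circ\rho)\cdot a)\xi,\eta\rangle|=|(\chi-\varphi)(b)|\le\varepsilon\|[\omega,b]\|\le\varepsilon\Big\|\sum_ga(g)\,g\otimes[\omega,\rho(g)]\Big\|.$$
The unitary $\delta_x\otimes\delta_q\mapsto\delta_x\otimes\delta_{\rho(x)q}$ conjugates the last operator to $\bigoplus_q[\omega(\rho(\cdot)q),a]$. Apply Lemma 2.1 to each summand. ∎

## 3. Proof of Theorem A

Write
$$\Gamma=\mathbb Z^3\rtimes F,\qquad G_0=\Gamma*\langle c\rangle,\qquad N=\mathbb Z^3\rtimes\langle t\rangle.$$
Clearly $G_0$ is finitely presented and torsion-free. The group $N$ is nilpotent, and $\Gamma$ embeds in $F\times N$. Free groups and groups of polynomial growth have RD, and RD passes to direct products, subgroups and free products [H, J]. So $G_0$ has RD.

Fix any word length $\ell$ on $G_0$. In this section, $C$ and $O(1)$ denote bounds depending only on $\ell$. Write $\bar x\in F$ for the image of $x\in\Gamma$. The element $z=e_3$ is central in $\Gamma$.

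We first build a matrix over $\mathbb C\Gamma$ that averages over many powers of $z$ and still has bounded commutator. We then use the free factor to encode it as a single element of $\mathbb CG_0$.

### 3.1. Cutting geodesics

Consider the standard Cayley graph, with generators $e_1,e_2,e_3,s,t,c$. Suppose a set $Z$ meets every path in it from $1$ to $x$. Spell each letter of an $\ell$-geodesic word for $x$ in standard generators. The resulting path meets $Z$, so some $y\in Z$ satisfies
$$\ell(y)+\ell(y^{-1}x)\le\ell(x)+C.$$
This has two consequences.

**(a)** If the free-product normal form of $yx$ is the concatenation of those of $y$ and $x$, then $\ell(yx)=\ell(y)+\ell(x)+O(1)$. Indeed, every path from $1$ to $yx$ passes through $y$.

**(b)** If $x\in\Gamma$ and $\bar x=f_1\cdots f_k$ without cancellation, then $x=x_1\cdots x_k$ with $x_j\in\Gamma$, $\bar x_j=f_j$ and $\sum_j\ell(x_j)\le\ell(x)+Ck$.

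To prove (b), note that a path which leaves $\Gamma$ can return only at the vertex where it left. Delete these excursions and project to the tree $F$. This shows that every path from $1$ to $x$ meets $\{y\in\Gamma:\bar y=f_1\}$. Now induct on $k$.

**Lemma 3.1.** *Let $R\ge1$ and $|k|\le R^2$ be integers. Then $\ell(z^k)\le CR$. If $x\in\Gamma$ and the reduced word $\bar x$ begins with $t^{2R}$, then $\ell(z^kx)\le\ell(x)+C$.*

*Proof.* We have $(U^p-1)(U^q-1)e_1=pq\,e_3$. Write $|k|=pR+q\cdot1$ with $0\le p,q\le R$. Then $ke_3$ is a sum of eight vectors $\pm U^he_1$ with $0\le h\le2R$. This gives the first claim.

For each such $h$, use (b) to write $x=x_1x_2$ with $\bar x_1=t^h$. The element $x_1e_1^{\pm1}x_2$ is $x$ multiplied on the left by $\pm U^he_1$. Its length is at most $\ell(x)+C$, and its image in $F$ is still $\bar x$. Repeat eight times. ∎

### 3.2. A family of interchangeable words

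Fix a large integer $m$, and put
$$R=m2^m,\qquad I=\{0,1\}^{3m},\qquad n=|I|.$$
Encode binary strings in $F$ by $\beta(0)=stst^{-1}$, $\beta(1)=st^{-1}st$ and concatenation. Encoded words are reduced and commute with $\mathbb Z^3$.

Let $A$ be the concatenation, in a fixed order, of all $\beta(p)$ with $p\in\{0,1\}^m$. Put $g_*=t^{2R}AAA$. For $i=(p_1,p_2,p_3)\in I$, mark the block $\beta(p_k)$ in the $k$-th copy of $A$, so that
$$g_*=t^{2R}P_0\,\beta(p_1)\,P_1\,\beta(p_2)\,P_2\,\beta(p_3)\,P_3.$$
Moving the marked blocks to the end defines
$$g_i=t^{2R}P_0P_1P_2P_3\,\beta(p_1)\beta(p_2)\beta(p_3).$$
The $g_i$ are distinct reduced words of length $14R$, and $g_i$ ends with $\beta(i)$. We claim that
$$|\ell(vg_i)-\ell(vg_*)|\le C\qquad(v\in\mathbb Z^3,\ i\in I).\tag{3.1}$$
Use (b) to cut either element into eight factors lying over the displayed pieces. The last seven factors centralize $\mathbb Z^3$, so permuting them leaves $v$ unchanged. A suitable permutation gives the other element, which proves (3.1).

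For $y\in\Gamma$, let $\kappa(i,y)$ be the number of letters of $g_i$ cancelled in the product $g_i\bar y$. Put $\psi(y)=\max_j\ell(g_jy)$.

**Lemma 3.2.** *For all $y\in\Gamma$:*

1. $0\le\psi(y)-\ell(g_iy)\le C(1+\kappa(i,y))$ *for all $i\in I$;*
2. $\frac1n\sum_i\kappa(i,y)^2\le C$;
3. $|\psi(z^ky)-\psi(y)|\le C$ *for $|k|\le R^2$.*

*Proof.* (1) Write $g_i=f'f''$, where $f''$ is the cancelled suffix. By (b), $g_iy=x_1x_2$ with $\bar x_1=f'$ and $\ell(x_1)+\ell(x_2)\le\ell(g_iy)+C$. Write $x_1f''=vg_i$ with $v\in\mathbb Z^3$. Since $g_jg_i^{-1}$ commutes with $v$,
$$g_jy=(vg_j)\,f''^{-1}x_2.$$
By (3.1), $\ell(vg_j)\le\ell(x_1)+\ell(f'')+C$. Hence $\ell(g_jy)\le\ell(g_iy)+2\ell(f'')+C$ for every $j$.

(2) If $\kappa(i,y)\ge4r$ with $r\le3m$, then $y$ determines the last $r$ bits of $i$. Also $\kappa(i,y)\le14R$. So the average is at most
$$\sum_{r\ge0}(4r+4)^22^{-r}+(14R)^22^{-3m}.$$
The last term equals $196m^22^{-m}$, which is bounded.

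(3) Both $t$ and $t^{-1}$ occur as last letters of the $g_i$. So we can choose $i$ with $\kappa(i,y)=\kappa(i,z^ky)=0$. By (1) and Lemma 3.1,
$$\psi(z^ky)\le\ell(z^kg_iy)+C\le\ell(g_iy)+C'\le\psi(y)+C'.$$
Replacing $(y,k)$ by $(z^ky,-k)$ gives the reverse inequality. ∎

Let $Y\subset G_0$ consist of $1$ and the elements whose normal form begins with a power of $c$. Every $x\in G_0$ is uniquely $yx'$ with $y\in\Gamma$ and $x'\in Y$. Put $\Psi(x)=\psi(y)+\ell(x')$, and define
$$b=\frac1{R^2}\sum_{k=1}^{R^2}z^k,\qquad B=\frac1n\,(g_ibg_j^{-1})_{i,j\in I}.$$
By (a) and Lemma 3.2(1), $|\ell(g_ix)-\Psi(x)|\le C(1+\kappa(i,y))$. By Lemma 3.2(3), $\|[\Psi,b]\|\le C$. Since $\|b\|=1$, Lemmas 2.2 and 3.2(2) give
$$\|B\|=1,\qquad\|[1\otimes\ell,B]\|\le C.\tag{3.2}$$

### 3.3. From the matrix to a group-algebra element

As $f$ ranges over the $2^{4m}$ positive words of length $4m$ in $s,t$, the number $\ell(fc)$ takes at most $Cm$ values. For large $m$ we can therefore choose distinct elements $w_i=f_ic$, $i\in I$, all of the same length, which is at most $Cm$. Define
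$$a_m=\frac1n\sum_{i,j}w_i\,g_i\,b\,g_j^{-1}w_j^{-1}.$$
Each $g_iz^kg_j^{-1}$ with $k\ge1$ is nontrivial. By normal forms, the $n^2R^2$ group elements occurring in $a_m$ are distinct and nontrivial. Thus
$$a_m(1)=0,\qquad\|a_m\|_2=1/R.$$
All these elements have length at most $CR$.

Define $\mathcal W:\ell^2(I)\otimes\ell^2(G_0)\to\ell^2(G_0)$ by $\mathcal W(\delta_i\otimes\delta_x)=\delta_{w_ix}$. Then $\|\mathcal W\|=\sqrt n$ and $a_m=\mathcal WB\mathcal W^*$.

Let $P$ be the projection onto $\ell^2(I\times Y)$, and let $P'=1-P$. The map $(i,x)\mapsto w_ix$ is injective on $I\times(G_0\setminus Y)$. Hence $\mathcal WP'$ is a partial isometry.

For $j\in I$ and $x\in Y$, the vectors
$$B(\delta_j\otimes\delta_x)=\frac1{nR^2}\sum_{i,k}\delta_i\otimes\delta_{g_iz^kg_j^{-1}x}$$
are mutually orthogonal, have norm $1/(R\sqrt n)$, and lie in the range of $P'$. The same holds for $B^*$. Therefore $PBP=0$ and $\|BP\|=\|PB\|=1/(R\sqrt n)$. Write $a_m=T+T'$, where
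$$T=\mathcal WP'BP'\mathcal W^*,\qquad T'=\mathcal WP'BP\mathcal W^*+\mathcal WPBP'\mathcal W^*.$$
Then $\|T'\|\le2/R$ and $1-2/R\le\|T\|\le1$. So $\|a_m\|\to1$.

By (a), for $x\notin Y$ we have $\ell(w_ix)=\ell(w_i)+\ell(x)+O(1)$, and $\ell(w_i)$ does not depend on $i$. Hence (3.2) gives $\|[\ell,T]\|\le C$.

Both $T$ and $T'$ have nonnegative entries. So $T'(x,y)$ vanishes unless $xy^{-1}$ lies in the support of $a_m$, in which case $|\ell(x)-\ell(y)|\le CR$. Entrywise domination gives
$$\|[\ell,T']\|\le CR\,\|T'\|\le2C.$$
Thus $L(a_m)$ is bounded, and (N) proves Theorem A. ∎

## 4. Proof of Theorem B

We embed $G_0$ in a group $G_1$ that maps onto $N$ with finitely generated kernel, by a variant of the Rips construction [Ri]. The group in Theorem B is $G_2=G_1\times\mathbb Z^2$.

### 4.1. The group

Let $S_N$ be a finite symmetric generating set of $N$ with $1\notin S_N$. Since free groups are residually finite, there is a finite group $V$ with elements
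$$\alpha_{i,j}\qquad(i\in S_N\cup\{s,c\},\ 1\le j\le31)$$
that satisfy no nontrivial relation of length at most $8$. Take symbols $x_v$ for $v\in V$, and put
$$W_{v,i}=x_{v\alpha_{i,1}}x_{v\alpha_{i,2}}\cdots x_{v\alpha_{i,31}}.$$
Let $G_1$ be the quotient of the free product of $G_0$ and the infinite cyclic groups $\langle x_v\rangle$ by the relations
$$i\,x_v\,i^{-1}=W_{v,i}\quad(i\in S_N,\ v\in V),\qquad s=W_{1,s},\qquad c=W_{1,c}.\tag{4.1}$$

Each relator has at least $32$ syllables. Suppose $x_u^{\pm1},x_{u'}^{\pm1}$ are cyclically successive $x$-letters of a relator or its inverse. Then $u^{-1}u'$ determines $i$, the location and the direction, and $u$ then determines $v$. So a piece contains at most one $x$-syllable, and hence at most three syllables.

Thus (4.1) satisfies $C'(1/6)$ over the free product. It follows that the free factors embed in $G_1$ and that $G_1$ is hyperbolic relative to them [LS, §V.9; O]. The group $G_2$ is finitely presented. It has RD because a group hyperbolic relative to RD subgroups has RD [DS].

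### 4.2. A generating set that is not metric

We use the following standard properties of peripheral subgroups [S]. Let $d$ be any word metric on $G_1$, and let $\pi:G_1\to G_0$ be a nearest-point projection. Then there is $C$ such that
$$d(y,g)\ge d(y,\pi y)+d(\pi y,g)-C\qquad(y\in G_1,\ g\in G_0),\tag{4.2}$$
$$\operatorname{diam}\pi(yG_0)\le C\qquad(y\notin G_0).\tag{4.3}$$
Adding (4.2) for $(y,\pi y')$ and for $(y',\pi y)$ gives $d(\pi y,\pi y')\le d(y,y')+C$.

Start with any finite symmetric generating set of $G_1$, with its $d$, $\pi$ and $C$. Enlarge it to a set $S_1$ by adding
$$S_0=\{g\in G_0:d(1,g)\le C+1\}.$$
By the last inequality and (4.3), $\pi$ sends each $S_1$-edge to an $S_0$-edge or a point. Hence $S_0$ generates $G_0$, and $\ell_{S_1}$ restricts to $\ell_{S_0}$ on $G_0$.

Now apply (4.2) to the word metric of $S_1$. For each $y\in G_1$ there are $p\in G_0$ and $c_y\in\mathbb R$ with
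$$\ell_{S_1}(gy)=c_y+\ell_{S_0}(gp)+O(1)\qquad(g\in G_0),$$
where the error is uniform in $y$. Decomposing $\ell^2(G_1)$ over the cosets $G_0y$ gives
$$\|[\ell_{S_1},a]\|\le\|[\ell_{S_0},a]\|+C'\|a\|\qquad(a\in\mathbb CG_0).$$
So the elements $a_m$ of Section 3, constructed for $\ell_{S_0}$, satisfy (N) for $\ell_{S_1}$. They also satisfy (N) for the word length $\ell_{S_1}(g)+|p_1|+|p_2|$ on $G_2$. That length is therefore not metric.

### 4.3. The kernel and its square complex

Write ${}^ny=nyn^{-1}$ for $n\in N$. We have $G_0=\langle N,s,c\mid[s,\mathbb Z^3]=1\rangle$. So the free product of $G_0$ and the $\langle x_v\rangle$ equals $F(\mathcal Y)\rtimes N$, where the basis $\mathcal Y$ consists of
$${}^ns\ \ (n\in N/\mathbb Z^3),\qquad{}^nc\ \ (n\in N),\qquad{}^nx_v\ \ (n\in N,\ v\in V).$$
The relators lie in $F(\mathcal Y)$. Hence $G_1=K\rtimes N$, where $K$ is presented by $\mathcal Y$ and the $N$-conjugates of (4.1). Each relator of $K$ has the form $y_0^{-1}y_1\cdots y_{31}$ with $y_j\in\mathcal Y$, and has a type $i\in S_N\cup\{s,c\}$.

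By (4.1), the subgroup $\langle x_v:v\in V\rangle$ is normalized by $N$ and contains $s$ and $c$. It therefore equals $K$, so $K$ is finitely generated.

**Lemma 4.1.** *The vertex links in the Cayley complex of this presentation of $K$ have girth at least $5$.*

*Proof.* The vertices of the link are the ends of the letters of $\mathcal Y$. Its edges are the corners of the relators. Give the ends of ${}^nx_v$ the position $v\in V$, and all other ends the position $1$.

Put $\alpha_{i,0}=1$. In a relator of type $i$, label the corner from $y_j$ to $y_{j+1}$ by
$$e_{i,j}=\alpha_{i,j}^{-1}\alpha_{i,j+1}\qquad(j\in\mathbb Z/32).$$
Traversing this corner multiplies the position on the right by its label.

In the free group on the $\alpha$'s, the $e_{i,j}$ form a basis once any one $j$ is omitted for each $i$. So a nonempty reduced word of length at most $4$ in the labels is nontrivial there. It has length at most $8$ in the $\alpha$'s, so it is nontrivial in $V$. A cycle of length at most $4$ must therefore read $ee^{-1}$ or $ee'e'^{-1}e^{-1}$, up to rotation.

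A relator is determined by $i$, $j$ and its letter $y_j$, unless $(i,j)=(s,0)$. So the labels of two distinct consecutive edges can cancel only at an end of some ${}^ns$. The cycle thus contains two such ends, joined along it by one or two edges.

One edge is impossible, since every corner involves an $x$-letter. Two edges are impossible, since each ${}^nx_v$ occurs at most once among all relators of type $s$. ∎

Cut each $32$-gon into squares along the diagonals $y_1\cdots y_j$, for $j=3,5,\dots,29$. This only subdivides the links. We obtain a simply connected square complex $X$ whose links have girth at least $5$. In particular, $X$ is CAT(0).

Let $S_K$ consist of $s$, $c$, the $x_v$, the odd-length prefixes of the words $W$ in (4.1), and their inverses. This finite set generates $K$. The $1$-skeleton of $X$ is the Cayley graph of $K$ for the infinite set $\bigcup_{n\in N}{}^nS_K$. Let $\nu$ be the corresponding length on $K$. It is $N$-invariant, but it is not proper.

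**Lemma 4.2.** *For every $\delta>0$ there is $C_\delta$ such that $\|b\|\le\delta\|[\nu,b]\|+C_\delta\|b\|_2$ for all $b\in\mathbb CK$.*

*Proof.* We follow the argument of [OR], with a bound on intervals in place of local finiteness.

*Step 1: intervals.* The $1$-skeleton of $X$ is a median graph. Each interval $[x,y]$ is the lattice of down-sets of the finite poset of hyperplanes separating $x$ from $y$ [Ch, AOS]. We claim that at most two down-sets have any given size.

Suppose $I,I'$ have the same size and $|I\setminus I'|\ge2$. Choose chains of down-sets $I_0\subset I_1\subset I_2\subseteq I$ and $I_0'\subset I_1'\subset I_2'\subseteq I'$, both starting at $I\cap I'$ and adding one element at each step. The nine sets $I_p\cup I_q'$ form a $2\times2$ grid. This gives a $4$-cycle in a link, which is impossible.

So distinct down-sets of equal size differ by one exchange. Three of them would have the form $J\cup\{h_k\}$ or $J\setminus\{h_k\}$, $k=1,2,3$, for a down-set $J$. This gives a triangle in the link of $J$, and the claim follows.

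*Step 2: a Haagerup-type inequality.* Let $P_r$ project onto $\{\nu=r\}$, and let $b_r$ be the restriction of $b$ to that set. Take $\xi=P_k\xi$ and $\eta=P_l\eta$. Suppose $\nu(g)=r$, $\nu(y)=k$ and $\nu(gy)=l$. The median of $1,g,gy$ gives geodesic factorizations
$$g=vu,\qquad y=u^{-1}w,\qquad gy=vw,$$
in which $\nu(u),\nu(v),\nu(w)$ depend only on $r,k,l$. Sum over $u,v,w$ of these lengths. By Cauchy–Schwarz and Step 1,
$$|\langle b_r\xi,\eta\rangle|\le\sum_{u,v,w}|b_r(vu)|\,|\xi(u^{-1}w)|\,|\eta(vw)|\le2^{3/2}\|b_r\|_2\|\xi\|\|\eta\|.$$

*Step 3: summation.* Put $\Lambda=\|[\nu,b]\|$ and $T_j=\sum_kP_{k+j}bP_k$, so that $b=\sum_jT_j$. By Step 2 and (2.1) for $\nu$, every integer $R\ge1$ satisfies
$$\|T_j\|\le3\sum_r\|b_r\|_2\le3\sqrt{R+1}\,\|b\|_2+3R^{-1/2}\Lambda.$$
For unit vectors $\xi,\eta$, the function $\theta\mapsto\langle e^{i\theta\nu}[\nu,b]e^{-i\theta\nu}\xi,\eta\rangle$ is bounded by $\Lambda$. Its Fourier coefficients are $j\langle T_j\xi,\eta\rangle$. Parseval and Cauchy–Schwarz give
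$$\Big\|\sum_{|j|>M}T_j\Big\|\le\sqrt{2/M}\,\Lambda.$$
Choose $M$ large, and then $R$ large. ∎

### 4.4. A generating set that is metric

Write $G_2=K\rtimes Q$ with $Q=N\times\mathbb Z^2$. Let $\rho:G_2\to N$ and $p_1,p_2:G_2\to\mathbb Z$ be the coordinate homomorphisms. Let $\ell_N$ be the word length of $S_N$. Extend $\nu$ to $G_2$ by $\nu(kq)=\nu(k)$. This extension is subadditive, and invariant under multiplication by $Q$ on either side.

With $\Delta=\{-1,0,1\}$, let $\ell$ be the word length on $G_1\times\mathbb Z\times\mathbb Z$ for the generating set
$$S=(S_K\times\Delta\times\{0\})\ \cup\ (S_N\times\{0\}\times\Delta)\ \cup\ (\{1\}\times\Delta\times\Delta).$$
We claim that, when the other coordinates are held fixed,
$$\ell=|p_1|+\ell_N\circ\rho\quad\text{for large }|p_1|,\qquad\ell=|p_2|+\nu\quad\text{for large }|p_2|.\tag{4.4}$$
Both right-hand sides are subadditive and at most $1$ on $S$. This gives the lower bounds for $\ell$.

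For the first upper bound, write the $G_1$-coordinate as $kn$. Spell $k$ in the letters of $S_K$, letting each letter also advance $p_1$. This step uses the finite generation of $K$. Spell $n$ with $\ell_N(n)$ letters. Complete the $\mathbb Z^2$-coordinate with letters of the third kind, each advancing $p_1$.

For the second upper bound, write $kn$ as a word with $\nu(k)$ letters from $S_K$ and some number of letters from $S_N$. Let each of the latter advance $p_2$, and complete in the same way. This proves (4.4).

Now translate to infinity in the four coordinate directions of $\mathbb Z^2$. By (4.4) and Lemma 2.1, $\|[\Phi,a]\|\le L(a)$ holds for $\Phi=\pm p_1+\ell_N\circ\rho$ and for $\Phi=\pm p_2+\nu$. Taking half-sums and half-differences gives
$$\|[\Phi,a]\|\le L(a)\qquad\text{for }\Phi=p_1,\ p_2,\ \ell_N\circ\rho,\ \nu.\tag{4.5}$$

Fix $\varepsilon>0$, and write $a=\sum_{q\in Q}a_qq$ with $a_q\in\mathbb CK$. Apply Lemma 2.3 to $\rho$, $p_1$ and $p_2$. The three resulting multipliers are contractions, since they are given by normalized positive definite functions. By (4.5), their product changes $a$ by at most $3\varepsilon L(a)$. This product is supported over a finite set $E\subset Q$ that does not depend on $a$. Hence
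$$\|a\|\le3\varepsilon L(a)+\sum_{q\in E}\|a_q\|.$$
The entries of $[\nu,a]$ at $(k,q^{-1}k')$, for $k,k'\in K$, form the matrix $[\nu,a_q]$. So $\|[\nu,a_q]\|\le L(a)$. Lemma 4.2 with $\delta=\varepsilon/|E|$ now gives
$$\|a\|\le4\varepsilon L(a)+|E|\,C_\delta\|a\|_2.$$
By (P), $\ell$ is metric. Together with §4.2, this proves Theorem B. ∎

## 5. Proof of Theorem C

Write the elements of $(\mathbb Z/2)\wr\mathbb Z$ as pairs $(E,p)$, with $E\subset\mathbb Z$ finite and
$$(E,p)(E',p')=(E\triangle(E'+p),\,p+p').$$
Identify a finite set $A$ with $(A,0)$. Put $t=(\emptyset,1)$, $\sigma=(\{0\},0)$ and $M(E,p)=\max(E\cup\{0,p\})$.

### 5.1. No word length is metric

Fix a word length $\ell$. For a set $A$ of three positive integers, we claim that
$$|\ell(Ax)-\ell(x)|\le C\big(1+|M(Ax)-M(x)|\big).\tag{5.1}$$
Compare the estimate for a single lamp in [Kl].

In a geodesic word for $x$, every point of $[0,M(x)]$ is within a bounded distance of the $\mathbb Z$-coordinate of some prefix. For each $j\in A$, we can therefore toggle lamp $j$ by inserting a conjugate of $\sigma$ of length at most $C(1+(j-M(x))_+)$. If $\max A>M(x)$, then $M(Ax)=\max A$. This bounds $\ell(Ax)-\ell(x)$ as required. Exchanging $x$ and $Ax$ gives (5.1).

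For $w\ge3$, divide $\{1,\dots,w^2\}$ into $w$ consecutive windows of length $w$. Let $\mathcal A$ be the family of three-element subsets of single windows, so that $|\mathcal A|=w\binom w3$. Put
$$a_w=\frac1{|\mathcal A|}\sum_{A\in\mathcal A}A.$$
Then $a_w(1)=0$, $\|a_w\|=1$ and $\|a_w\|_2\to0$. By (5.1), $[\ell,a_w]$ is dominated entrywise by $C(a_w+T+T^*)$, where
$$T(Ax,x)=\frac{(M(Ax)-M(x))_+}{|\mathcal A|}\qquad(A\in\mathcal A).$$
The nonzero entries of $T$ are of two kinds.

* Suppose $M(x)<\min A$. Then $A$ consists of the three largest lamps of $Ax$. There is at most one such entry per row, and there are at most $|\mathcal A|$ per column. Each is at most $w^2/|\mathcal A|$. This part has norm at most $w^2|\mathcal A|^{-1/2}$, which is bounded in $w$.
* Suppose $\min A\le M(x)<\max A$. Then $M(x)$ and $M(Ax)$ both lie in the window of $A$. There are at most $\binom w3$ such entries per row and per column. Each is at most $w/|\mathcal A|$. This part has norm at most $1$.

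So $L(a_w)$ is bounded, and (N) applies.

### 5.2. Finite diameter for the generators $t^{\pm1},\sigma$

Here
$$\ell(E,p)=|E|+2\operatorname{diam}(E\cup\{0,p\})-|p|.$$
For a group element $x$, write $x^{-1}=(E_x,p_x)$. Fix a finite set $A\subset\mathbb Z$, translate $\ell$ on the right by $A\cup\{-n,n\}$, and let $n\to\infty$. Lemma 2.1 shows that $\Phi_A(x)=|E_x\triangle A|-|p_x|$ satisfies $\|[\Phi_A,a]\|\le L(a)$.

The same bound then holds for
$$|E_x\cap A|=\tfrac12\big(\Phi_\emptyset(x)-\Phi_A(x)+|A|\big).$$
Hence the diagonal unitary $u_A=\exp(i\pi|E_x\cap A|)$ satisfies $\|u_Aau_A^*-a\|\le\pi L(a)$.

Average over $A\subset[-n,n]$ and let $n\to\infty$. The entry at $(x,y)$ survives exactly when $E_x=E_y$, that is, when $xy^{-1}\in\langle t\rangle$. For $a(1)=0$, we conclude from (2.1) that
$$\|a\|\le\pi L(a)+\sum_{k\ne0}|a(t^k)|\le\Big(\pi+\frac\pi{\sqrt3}\Big)L(a).$$

### 5.3. Infinite diameter for the generators $t^{\pm1},(t\sigma)^{\pm1}$

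With these generators, lamp $j$ can be toggled at no extra cost while crossing between $j-1$ and $j$. So
$$\ell(E,p)=2M(E,p)-2\min\big((E-1)\cup\{0,p\}\big)-|p|.$$
Put
$$a=\sum_{r=1}^J2^{-r}\sum_{A\subset\{1,\dots,r\}}A.$$
Then $a=a^*$, $\|a\|=J$, $a(1)<1$ and $[\ell,a]=2[M,a]$.

Consider the block of $a$ from $\{M=k\}$ to $\{M=k+h\}$, with $h\ge1$. Only sets with $\max A=k+h$ contribute, so its entries are at most $2^{1-k-h}$. It has at most $2^{k+h}$ nonzero entries per column. It has at most $2^k$ per row, because the row determines $A\cap(k,\infty)$. So its norm is at most $2^{1-h/2}$. Therefore
$$L(a)\le4\sum_{h\ge1}h\,2^{1-h/2},$$
independently of $J$, while $\|a-a(1)1\|\ge J-1$. The diameter is infinite, and Theorem C is proved. ∎

## 6. Proof of Theorem D

For $m\ge1$, let $I_m\subset F$ be the set of positive words of length $m$, and put $K_m=2^{m/2}/(m+1)$. Let $\mathcal A$ be the unitization of the algebraic direct sum $\bigoplus_mB(\ell^2(I_m))$. Choose a finite $\frac12$-net $X_m$ in the unit sphere of $\ell^2(I_m)$. On
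$$\mathcal H=\bigoplus_m\bigoplus_{\xi\in X_m}\big(\ell^2(I_m)\oplus\mathbb C\big),$$
let $a=(a_m)$ and $D$ act in the $(m,\xi)$ summand by
$$a=\begin{pmatrix}a_m&0\\0&0\end{pmatrix},\qquad D=2^m+K_m\begin{pmatrix}0&\xi\\ \xi^*&0\end{pmatrix}.$$
The operator $D$ has compact resolvent, and
$$\|[D,a]\|\ge K_m\max_{\xi\in X_m}\|a_m\xi\|\ge\tfrac12K_m\|a_m\|.$$
Since $K_m\to\infty$, the Lipschitz ball is totally bounded modulo scalars. So this triple is metric.

Let $\ell$ be the standard length on $F$. The external product has Dirac operator
$$D\otimes1\otimes\sigma_1+1\otimes\ell\otimes\sigma_2,$$
where $\sigma_1,\sigma_2$ are Pauli matrices. Consider the nonzero, mutually orthogonal projections
$$p_m=2^{-m}\sum_{g,h\in I_m}e_{gh}\otimes gh^{-1}\in\mathcal A\odot\mathbb CF,$$
where the $e_{gh}$ are matrix units. Projections of this kind were used in [AK] to show that $F$ does not give a matrix compact quantum metric space.

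For fixed $x$, the proportion of $g\in I_m$ that lose at least $r$ letters in the product $gx$ is at most $2^{-r}$. Lemma 2.2, with $b=1$ and $\Psi=m+\ell$, therefore bounds $\|[1\otimes\ell,p_m]\|$ uniformly in $m$.

Haagerup's inequality [H] states that $\|f\|\le(m+1)\|f\|_2$ for $f$ supported on words of length $m$. Hence
$$\|[D\otimes1,p_m]\|=K_m\max_{\xi\in X_m}\|p_m(\xi\otimes1)\|=K_m2^{-m/2}\max_{\xi\in X_m}\Big\|\sum_h\xi(h)h^{-1}\Big\|\le1.$$
So the $p_m$ have bounded seminorm in the product triple. Their pairwise distances modulo scalars equal $1$. The product triple is therefore not metric. ∎
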